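\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maps without iterative roots]{A short proof that maps without iterative roots are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A self-map $f$ has an iterative root of order $n$ if it is the $n$-fold composite of some self-map $g$. Bhat and Gopalakrishna showed that the continuous self-maps having no iterative square root, continuous or not, are dense among all continuous self-maps of $[0,1]^m$ and of $\mathbb{R}^m$, and they later extended this to all orders $n\ge 2$. We give a short self-contained proof that treats both spaces and all orders together. It uses neither triangulations nor general position: we add a steep sawtooth to a Lipschitz approximation of the given map and then collapse one small ball.
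\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $f$ be a self-map of a set $X$ and let $n\ge 2$ be an integer. A map $g:X\to X$ is called an {\it iterative root of order $n$} of $f$ if
\begin{equation*}
g^n=f,
\end{equation*}
where $g^0={\rm id}$ and $g^{k+1}=g\circ g^k$. Roots of order $2$ are called {\it square roots}. Even when $X$ has a topology, we do not require a root to be continuous. For the history of this equation, which begins with Babbage, see \cite{kuczma1990}.

For a topological space $X$, write $\mathcal{C}(X)$ for the space of its continuous self-maps in the compact-open topology. Put $\mathcal{W}(n;X):=\{g^n:g\in\mathcal{C}(X)\}$ and $\mathcal{W}(X):=\bigcup_{n\ge2}\mathcal{W}(n;X)$. The size of these sets is best understood for the interval $I:=[0,1]$. Humke and Laczkovich \cite{HL} showed that $\mathcal{W}(2;I)$ has empty interior, Simon \cite{Simon} that it is nowhere dense, and Blokh \cite{Blokh} that even $\mathcal{W}(I)$ is nowhere dense.

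In higher dimensions, Bhat and Gopalakrishna \cite[Theorems 3.8 and 4.3]{BG1} showed that the maps with no square roots at all are dense in $\mathcal{C}(I^m)$ and in $\mathcal{C}(\mathbb{R}^m)$. Their idea is that a map with exactly one large fibre, suitably placed, cannot be a square. They extended this criterion, and with it the density theorem, to roots of every order in \cite{BG2}, and they proved the criterion again by counting paths in \cite{BG3}. Most of the work, however, lies in constructing maps to which the criterion applies. In \cite{BG1} this takes nine preparatory results and a five-step argument for each space. It involves triangulations, vertices put in general position by Baire's theorem, barycentric subdivisions and, for $\mathbb{R}^m$, the matching of subdivisions of different orders. The same construction is quoted in \cite{BG2}, and we know of no other proof in the literature.

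Here we prove the density theorem, for both spaces and all orders, by an explicit construction (Theorem \ref{main}). The approximating map is
\begin{equation*}
f=(q+s)\circ c,
\end{equation*}
where $q$ is a Lipschitz approximation of the given map, $s$ is a small sawtooth steeper than $q$, and $c$ collapses a small ball to its centre. By the triangle inequality, $q+s$ expands distances on each cell of a grid. This one estimate controls both the fibres and the fixed points, and it replaces all of the simplicial machinery. The collapse also avoids a difficulty that the simplicial construction meets when $m\ge2$ (Remark \ref{gap}).

The criterion, and the plan of flattening a map with small fibres on one small set, are due to Bhat and Gopalakrishna. The other ingredients are classical. The map $q$ is the Pasch--Hausdorff envelope, given by the same infimum as McShane's extension \cite{McShane}. Adding a steep sawtooth is the usual device in the category proof that nowhere differentiable functions exist \cite[Chapter 11]{Oxtoby}. Approximation by finite-to-one maps is known in far greater generality in dimension theory (see \cite{TV}), although we use none of that theory. What we contribute is the resulting short proof.

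Section \ref{sec2} proves the criterion in a few lines, by observing that a root would produce a second uncountable fibre. Section \ref{sec3} contains the construction.

\section{Maps on arbitrary sets}\label{sec2}

We write $R(f)$ for the range of a map $f$, and we count finite sets as countable. A map is {\it countable-to-one} if all its fibres $f^{-1}(z)$ are countable. Under such a map, countable sets have countable inverse images. Hence uncountable sets have uncountable images, and a composite of countable-to-one maps is countable-to-one.

\begin{lemma}\label{criterion}
Let $f$ be a self-map of a set $X$, and suppose that $y\in X$ satisfies
\begin{enumerate}
\item[{\rm (a)}] $f^{-1}(z)$ is countable for every $z\ne y$;
\item[{\rm (b)}] $f^{-1}(y)\cap R(f)$ is uncountable;
\item[{\rm (c)}] $f(y)\ne y$.
\end{enumerate}
Then $f$ has no iterative root of any order $n\ge2$.
\end{lemma}

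\begin{proof}
Suppose that $f=g^n$. The map $g$ sends $R(g)$ into itself, and $R(g)\supseteq R(f)$. If $g|_{R(g)}$ were countable-to-one, so would be its iterate $f|_{R(g)}$, contrary to (b). Thus $g$ takes a constant value $w$ on some uncountable set $V\subseteq R(g)$. The set $g^{-1}(V)$ is uncountable too, since $g$ maps it onto $V$. Now $f$ has the constant value $g^{n-2}(w)$ on $g^{-1}(V)$ and the constant value $g^{n-1}(w)$ on $V$. By (a), both values equal $y$. Hence $g(y)=y$, and so $f(y)=y$, contrary to (c).
\end{proof}

Given (a) and (c), condition (b) says that $f^{-2}(y)$ is uncountable. So the lemma restates case (C3) of \cite[Theorem 2]{BG2}, which for $n=2$ is case (iii) of \cite[Theorem 2.4]{BG1}.

\section{Continuous maps on the unit cube and on $\mathbb{R}^m$}\label{sec3}

From now on $X$ is $I^m$ or $\mathbb{R}^m$, where $m\ge1$, and $\|x\|:=\max_i|x_i|$. A subscript $i$ denotes the $i$th coordinate of a point or a map. The sets
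\begin{equation*}
\{f\in\mathcal{C}(X):\|f(x)-h(x)\|\le\epsilon~\text{for all}~x\in K\},
\end{equation*}
with $K\subseteq X$ non-empty and compact and $0<\epsilon<1$, form a neighbourhood base at $h\in\mathcal{C}(X)$. For $X=I^m$ this is the topology of the supremum metric.

\begin{lemma}\label{sawtooth}
Given such $h$, $K$ and $\epsilon$, there is a countable-to-one Lipschitz map $p:X\to X$ that has only countably many fixed points and satisfies $\|p(x)-h(x)\|\le2\epsilon$ for all $x\in K$.
\end{lemma}

\begin{proof}
If $X=I^m$, enlarge $K$ to $I^m$ and replace $h$ by $(1-\epsilon)h$, which changes $h$ by at most $\epsilon$. For either space it now suffices to approximate $h$ within $\epsilon$ on $K$.

There is an $L>0$ such that
\begin{equation}\label{modulus}
\|h(x)-h(u)\|\le\epsilon+L\|x-u\|\quad\text{for all}~x,u\in K.
\end{equation}
Indeed, by uniform continuity there is a $\delta>0$ such that the left side is at most $\epsilon$ when $\|x-u\|<\delta$, and then any $L>\operatorname{diam}h(K)/\delta$ will do. Put $\eta:=\epsilon/(L+2)$ and define $p:=q+s$ on $X$ by
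\begin{equation*}
q_i(x):=\inf_{u\in K}\big(h_i(u)+L\|x-u\|\big),\qquad
s_i(x):=(L+2)\operatorname{dist}(x_i,2\eta\mathbb{Z}).
\end{equation*}
Each $q_i$ is $L$-Lipschitz, being an infimum of $L$-Lipschitz functions, so $p$ is Lipschitz. On $K$ we have $h_i-\epsilon\le q_i\le h_i$: the first inequality follows from \eqref{modulus}, and the second from taking $u=x$. As $0\le s_i\le\epsilon$, the map $p$ is within $\epsilon$ of $h$ on $K$. If $X=I^m$, then $0\le q_i\le1-\epsilon$, so $p$ maps $X$ into $X$.

On each cell $\eta(k+I^m)$, $k\in\mathbb{Z}^m$, the function $s_i$ is affine in $x_i$ with slope $\pm(L+2)$. Therefore, for points $x,x'\in X$ in the same cell,
\begin{equation}\label{expand}
\|p(x)-p(x')\|\ge(L+2)\|x-x'\|-L\|x-x'\|=2\|x-x'\|.
\end{equation}
So a cell contains at most one point of each fibre of $p$, and at most one fixed point of $p$. Since countably many cells cover $X$, the lemma follows.
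\end{proof}

\begin{theorem}\label{main}
Let $X$ be $I^m$ or $\mathbb{R}^m$. The maps that have no iterative root of any order $n\ge2$, continuous or not, are dense in $\mathcal{C}(X)$. In particular, $\mathcal{W}(2;X)$ and $\mathcal{W}(X)$ have empty interior.
\end{theorem}

\begin{proof}
Given $h$, $K$ and $\epsilon$, take $p$ from Lemma \ref{sawtooth}. We shall find an $f\in\mathcal{C}(X)$ without roots that is within $\epsilon$ of $p$ on $X$, and hence within $3\epsilon$ of $h$ on $K$.

\medskip
\noindent{\it Step 1: Collapse a small ball.}

Since $p^2$ is countable-to-one and $p$ has only countably many fixed points, there is an $a\in X$ such that $p^2(a)$ is not fixed by $p$. Put $b:=p(a)$ and $y:=p(b)$. Then $p(y)\ne y$, which forces $a\ne b$ and $y\ne b$. For $0<2r<\min\{\|a-b\|,\|y-b\|\}$, let $B:=\{x\in X:\|x-b\|\le r\}$ and
\begin{equation*}
c(x):=b+\lambda(\|x-b\|)\,(x-b),\quad\text{where}\quad
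\lambda(t):=\begin{cases}
0&\text{if}~t\le r,\\
t/r-1&\text{if}~r\le t\le2r,\\
1&\text{if}~t\ge2r.
\end{cases}
\end{equation*}
As $X$ is convex, $c\in\mathcal{C}(X)$. The map $c$ sends $B$ to $b$, fixes $a$ and $y$, and moves no point by more than $2r$. It is injective on $X\setminus B$, because there it preserves the direction of $x-b$, and $t\lambda(t)$ is strictly increasing for $t>r$. Define $f:=p\circ c$. Since $p$ is Lipschitz, we can choose $r$ so small that $f$ is within $\epsilon$ of $p$ on $X$.

\medskip
\noindent{\it Step 2: Check the hypotheses of Lemma \ref{criterion}.}

The map $f$ equals $y$ on $B$ and is countable-to-one on $X\setminus B$, which gives (a). Since $a\notin B$ and $f(a)=b$, continuity provides a neighbourhood $U$ of $a$ in $X$ with $U\cap B=\emptyset$ and $f(U)\subseteq B$. The set $U$ is uncountable and $f$ is countable-to-one on it. So $f(U)$ is an uncountable subset of $B\cap R(f)$, which gives (b). Finally, $f(y)=p(y)\ne y$, which is (c). Hence $f$ has no iterative root of any order $n\ge2$.
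\end{proof}

The theorem passes to every space $Y$ homeomorphic to $I^m$ or $\mathbb{R}^m$. Indeed, conjugation by a homeomorphism $X\to Y$ is a homeomorphism $\mathcal{C}(X)\to\mathcal{C}(Y)$, and it matches the roots of a map with those of its conjugate. We end with two remarks, neither of which is needed above.

\begin{remark}\label{gap}
It matters that $c$ is injective outside $B$. In the arXiv version of \cite{BG1}, a piecewise affine map is instead flattened by sending all vertices of one $m$-simplex $\sigma_0$ to a single point, and Step 5 of the proofs there uses injectivity on the remaining simplices. But if $m\ge2$, an $m$-simplex sharing an $(m-1)$-face with $\sigma_0$ is then mapped onto a segment. This creates further uncountable fibres, so the criterion does not apply to that map as it stands. The radial collapse creates no such fibres.
\end{remark}

\begin{remark}
The same proof covers the circle $\mathbb{R}/\mathbb{Z}$, the remaining case of \cite[Theorem 1]{BG2}. Lift the given map to $h:\mathbb{R}\to\mathbb{R}$ with $h(x+1)=h(x)+d$, where $d\in\mathbb{Z}$. As $h(x)-dx$ is periodic, \eqref{modulus} holds with $K=\mathbb{R}$ for all large $L$, and we choose $L$ so that $1/(2\eta)$ is an integer. Then $p(x+1)=p(x)+d$, so $p$ induces a map of the circle. By \eqref{expand}, each of the equations $p(x)=z+k$ and $p(x)=x+k$, for given $z\in\mathbb{R}$ and $k\in\mathbb{Z}$, has at most one solution in each cell. Thus the induced map is countable-to-one and has countably many fixed points. Steps 1 and 2 now apply, with $c$ acting on the arc of radius $2r$ about $b$.
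\end{remark}

\end{document}
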